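\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}

\title{Convex Position in Cartesian Products via Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Carufel, Dumitrescu, Meulemans, Ophelders, Pennarun, T\'oth, and Verdonschot proved that, for
fixed $d$, every Cartesian product of $d$ sets of $n$ real numbers has $\Omega(\log^{d-1}n)$ points
in convex position, and that some products have no more than $O(\log^{d-1}n)$. We give a short,
self-contained proof of both bounds, which treats all dimensions at once. For the upper bound, we
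show that in an explicit grid, a vertex of a convex polytope is determined by a constant number of
its digits together with the region that contains its normal vector in an arrangement of
$O(\log n)$ hyperplanes. For the lower bound, we write down a linear function that certifies each
vertex.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many points in convex position are guaranteed in a Cartesian product
$X_1\times\cdots\times X_d$ of $n$-element sets of reals? We refer to such a product as a
\emph{grid}, and denote by $g_d(n)$ the largest integer $g$ such that all of these grids have a
$g$-element subset in convex position. De Carufel et al.~\cite{DDM} answered the question up to
constant factors: their main theorem states that\footnote{We write $\log$ for the binary logarithm.
Statements from~\cite{DDM} are numbered as in the full version.} $g_d(n)=\Theta(\log^{d-1}n)$ for
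every fixed $d\geq 2$.

Their proofs of both bounds examine the faces of a convex polytope. The upper bound rests on a
double induction over a family of recursively defined grids. It classifies the vertices by the
face of a projection over which they lie, and needs a separate analysis of axis-aligned faces. The
lower bound assembles a polyhedral sphere, by induction on the dimension, and checks its dihedral
angles. In this note we avoid faces altogether, and use only the fact that a vertex is the unique
maximizer of a linear function.

\mypar{Our results.}
We prove the theorem of De Carufel et al.\ for all $d\geq 2$ and $n\geq 2$, with explicit constants
(Theorem~\ref{thm:main}). The main contribution is the proof of the upper bound, which is a single
application of the pigeonhole principle (Section~\ref{ssec:upper}). For the lower bound we keep the
point set of~\cite{DDM}, and replace the proof of its convexity by one inequality
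(Section~\ref{ssec:lower}). In the plane, the $\Omega(\log n)$ points we obtain have distinct
$x$-coordinates and distinct $y$-coordinates. Section~\ref{sec:con} lists some remaining questions.
The paper~\cite{DDM} also contains better constants for $d=2$, algorithms, and counting results,
which we do not revisit.

\mypar{Related work.}
The study of large subsets in convex position goes back to Erd\H{o}s and Szekeres~\cite{ES35}.
By a theorem of Suk~\cite{Suk17}, one can always find $(1-o(1))\log n$ such points among $n$ points
in general position in the plane. For $d\geq 3$, Pohoata and Zakharov~\cite{PZ22} showed that the
guaranteed number grows faster than $\log n$, and Shao~\cite{Shao26} recently improved their
estimate. In the other direction, K\'arolyi and Valtr~\cite{KV03} found $n$-element sets in general
position in $\RR^d$ whose subsets in convex position have size $O(\log^{d-1}n)$. These results do
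not apply directly to grids, which have many collinear points. We are not aware of an earlier proof
of the bounds on $g_d(n)$ for $d\geq 3$ other than that of~\cite{DDM}.

Several ingredients of our upper bound come from earlier work. Numbers with digits $0$ and $1$ in a
large base, and the assignment of a digit position to a range of slopes, appear in the planar
construction of~\cite[Lemma~4]{DDM}. The grid below is an explicit counterpart of the recursive one
in~\cite[Lemma~5]{DDM}; what is new is its analysis. Grouping points by their normal vectors is a
standard device (see, e.g., \cite[Section~6]{FKS21}), as is deciding the sign of a sum by comparing
ratios of its coefficients with a fast-growing sequence (see~\cite[Section~3]{BM14}).

For the lower bound, the existence of long doubling sequences (Lemma~\ref{lem:doubling}) is known.
It is a form of a lemma of Rosenthal~\cite{Ros81}, made quantitative by Bukh and
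Matou\v{s}ek~\cite[Lemma~4.1]{BM14}; a variant is~\cite[Lemma~7]{DDM}. We include the usual halving
argument. The idea of taking the grid points with a fixed sum of indices is
from~\cite[Lemmas~8--10]{DDM}. In a product of geometric progressions these points lie on a convex
surface $x_1\cdots x_d=\mathrm{const}$, as used by Ambrus et al.~\cite{ABFJN} for $d=2$ and by Arun
and Dillon~\cite{AD24} for all $d$. Our linear functions are those that define the tangent
hyperplanes of such surfaces.

\mypar{Definitions.}
Let $P\subset\RR^d$ be finite. A vector $c\in\RR^d$ \emph{exposes} a point $p\in P$ if
$\langle c,p\rangle>\langle c,q\rangle$ for all $q\in P\setminus\{p\}$. The set $P$ is in
\emph{convex position} if each of its points is a vertex of its convex hull, or equivalently, is
exposed by some vector. The \emph{regions} of a finite set of hyperplanes are the connected
components of the complement of their union. Every region is convex.

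\mypar{Initial observations.}
The vectors that expose a given vertex form a nonempty open set, so one of them avoids any
prescribed finite set of hyperplanes. The only other fact we need is a weak form of a classical
bound of Schl\"afli~\cite{Sch01}.

\begin{observation}\label{obs:regions}
A set of at most $N$ hyperplanes through the origin in $\RR^d$, where $N,d\geq 1$, has at most
$2N^{d-1}$ regions.
\end{observation}
\begin{proof}
This is clear if $N=1$ or $d=1$. Otherwise, insert one of the hyperplanes last. The number of regions
grows by the number of pieces into which the others cut it. By induction, the total is at most
$2(N-1)^{d-1}+2(N-1)^{d-2}\leq 2N^{d-1}$.
\end{proof}

\section{Extremal bounds for convex position in grids}
\label{sec:bounds}

\begin{theorem}\label{thm:main}
For all integers $d\geq 2$ and $n\geq 2$,
\[
\frac1d\left(\frac{\log n}{2}\right)^{d-1}\;\leq\; g_d(n)\;\leq\;
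2^{\binom d2+1}\Bigl(d^2\bigl(\lceil\log n\rceil+1\bigr)\Bigr)^{d-1}.
\]
In particular, $g_d(n)=\Theta(\log^{d-1}n)$ for every fixed $d$.
\end{theorem}

\subsection{Upper bounds in all dimensions}
\label{ssec:upper}

The upper bound follows from the next lemma: take $k=\lceil\log n\rceil$ and keep any $n$ elements
of each factor.

\begin{lemma}\label{lem:upper}
For all $d\geq 2$ and $k\geq 1$, there are sets $X_1,\ldots,X_d$ of $2^k$ integers each such that
every set $P\subseteq X_1\times\cdots\times X_d$ in convex position has at most
$2^{\binom d2+1}\bigl(d^2(k+1)\bigr)^{d-1}$ points.
\end{lemma}

The idea is as follows. If two points $p,q\in P$ are exposed by nearby vectors, then
$\langle c,p-q\rangle=0$ for a vector $c$ between these two, so two terms of this inner product have
comparable magnitudes. We choose the sets $X_i$ so that the rough position of $c$ then reveals a
digit in which $p$ and $q$ differ.

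\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $B_1=3$ and $B_i=4d^2B_{i-1}^{\,k}$ for $i=2,\ldots,d$, and let
\[
X_i=\Bigl\{\,\sum_{j=0}^{k-1}b_jB_i^{\,j}\;:\;b_0,\ldots,b_{k-1}\in\{0,1\}\Bigr\}.
\]
We call $b_j$ the \emph{digit} in \emph{position} $j$. Since $B_i\geq 3$, the digits below position
$j$ contribute less than $B_i^{\,j}/2$. Hence, if $j$ is the highest position in which
$x,y\in X_i$ differ, then
\begin{equation}\label{eq:own}
B_i^{\,j}/2<|x-y|<2B_i^{\,j}.
\end{equation}
Also, for $h<i$, any two distinct integers $x,y\in X_h$ satisfy
\begin{equation}\label{eq:earlier}
1\leq|x-y|<B_h^{\,k}\leq B_i/(4d^2).
\end{equation}

In the space of vectors $c\in\RR^d$, consider the hyperplanes
\[
c_i=0\quad(1\leq i\leq d)
\qquad\text{and}\qquad
c_h=\pm\,2dB_i^{\,j}c_i\quad(1\leq h<i\leq d,\ \ -1\leq j\leq k-1).
\]
There are at most $N=d^2(k+1)$ of them. Given a region $R$ and a pair $h<i$, call a position
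$j\in\{0,\ldots,k-1\}$ \emph{critical} if
\begin{equation}\label{eq:critical}
2dB_i^{\,j-1}<|c_h/c_i|<2dB_i^{\,j}
\end{equation}
for $c\in R$. By the choice of the hyperplanes, \eqref{eq:critical} holds for all $c\in R$ or for
none. Each pair $h<i$ has at most one critical position in $R$.

Let $P\subseteq X_1\times\cdots\times X_d$ be in convex position. For every $p\in P$, choose a
region $R$ that contains a vector exposing $p$. The \emph{label} of $p$ consists of $R$ and, for each
pair $h<i$ that has a critical position in $R$, the digit of the coordinate $p_i$ in that position.
By Observation~\ref{obs:regions}, there are at most $2N^{d-1}\cdot 2^{\binom d2}$ labels, so the
following claim completes the proof.

\begin{claim}\label{cl:labels}
Distinct points of $P$ have distinct labels.
\end{claim}

Suppose that distinct points $p,q\in P$ were given the same region $R$, and put $u=p-q$. The function
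$c\mapsto\langle c,u\rangle$ is positive at a vector exposing $p$ and negative at a vector
exposing $q$. As $R$ is convex, some $c\in R$ satisfies
\[
c_1u_1+\cdots+c_du_d=0.
\]
These terms are not all zero, because $u\neq 0$ and $c$ has no zero coordinate. Since they cancel,
the largest in absolute value is at most $d$ times the second largest. Thus there are indices $h<i$
with $u_h,u_i\neq 0$ and $1/d\leq|c_hu_h|/|c_iu_i|\leq d$. Let $j$ be the highest position in which
$p_i$ and $q_i$ differ. Applying \eqref{eq:own} to $u_i$ and \eqref{eq:earlier} to $u_h$, we get
\[
2dB_i^{\,j-1}
=\frac{B_i^{\,j}/2}{d\cdot B_i/(4d^2)}
<\frac{|u_i|}{d\,|u_h|}
\leq\left|\frac{c_h}{c_i}\right|
\leq\frac{d\,|u_i|}{|u_h|}
<2dB_i^{\,j}.
\]
So $j$ is the critical position of the pair $h<i$ in $R$, and the labels of $p$ and $q$ differ in the
corresponding digit. This proves Claim~\ref{cl:labels} and the lemma.
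\end{proof}

\subsection{Lower bounds in all dimensions}
\label{ssec:lower}

Call a sequence $a_1,\ldots,a_m$ of positive reals \emph{doubling} if $a_{j+1}\geq 2a_j$ for all
$j<m$. We first find a long doubling sequence in each factor of the grid, and then a large set in
convex position in the product of these sequences.

\begin{lemma}\label{lem:doubling}
After a translation and possibly a reflection, every set $X$ of $n\geq 2$ reals contains a doubling
sequence of length $\lceil(\log n)/2\rceil$.
\end{lemma}
\begin{proof}
Let $Y_0=X$. As long as $|Y_t|\geq 2$, cut the interval $[\min Y_t,\max Y_t]$ at its midpoint into
two closed halves, and choose a half that contains at least $|Y_t|/2$ points of $Y_t$. Let $Y_{t+1}$
consist of these points, and let $y_t$ be the one of $\min Y_t$ and $\max Y_t$ that is not among
them. The distance from $y_t$ to $Y_{t+1}$ is at least the diameter of $Y_{t+1}$.

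The process ends with a single point after $\ell\geq\log n$ steps; translate this point to $0$. The
numbers $y_0,\ldots,y_{\ell-1}$ are nonzero, and after a reflection we may assume that at least half
of them are positive. If $y_s,y_t>0$ and $s<t$, then $0$ and $y_t$ both lie in $Y_{s+1}$. Hence
$|y_s-y_t|\geq y_t$, which forces $y_s\geq 2y_t$. So the positive $y_t$, in reverse order, form a
doubling sequence.
\end{proof}

\begin{lemma}\label{lem:product}
The product of $d$ doubling sequences of length $m$ has at least $m^{d-1}/d$ points in convex
position.
\end{lemma}
\begin{proof}
Denote the $i$-th sequence by $a_i(1),\ldots,a_i(m)$. For $v\in\{1,\ldots,m\}^d$, put
$p_v=(a_1(v_1),\ldots,a_d(v_d))$, and let $P_s=\{p_v: v_1+\cdots+v_d=s\}$. At most $dm$ of the sets
$P_s$ are nonempty, so one of them has at least $m^{d-1}/d$ points. We show that every $P_s$ is in
convex position.

Let $p_v$ and $p_w$ be distinct points of $P_s$. For every $i$,
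\[
\frac{a_i(w_i)}{a_i(v_i)}\geq 1+w_i-v_i.
\]
Indeed, if $w_i\geq v_i$, the left side is at least $2^{w_i-v_i}\geq 1+w_i-v_i$. If $w_i<v_i$, the
left side is positive and the right side is not, so the inequality is strict. The second case occurs
for some $i$, since $v\neq w$ have the same sum. Adding the $d$ inequalities gives
$\sum_{i=1}^d a_i(w_i)/a_i(v_i)>d$. Thus the linear function $x\mapsto\sum_{i=1}^d x_i/a_i(v_i)$
equals $d$ at $p_v$ and exceeds $d$ on the rest of $P_s$, so $p_v$ is a vertex of the convex hull
of $P_s$.
\end{proof}

Translating or reflecting a factor of the grid preserves convex position. Lemmas~\ref{lem:doubling}
and~\ref{lem:product}, with $m=\lceil(\log n)/2\rceil$, therefore give the lower bound, and
Theorem~\ref{thm:main} is proved. For $d=2$, the set $P_{m+1}$ consists of $m$ points, no two on a
horizontal or vertical line. In the terminology of~\cite{DDM}, every $n\times n$ grid thus also
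\emph{supports} a convex polygon with $\Omega(\log n)$ vertices.

\section{Conclusions}
\label{sec:con}

We derived both bounds in $g_d(n)=\Theta(\log^{d-1}n)$ from the linear functions that expose the
vertices. In the upper bound, the exponent $d-1$ comes from the number of regions formed by
$O(\log n)$ hyperplanes through the origin. In the lower bound, it comes from one linear constraint
on $d$ indices, each of which takes $\Omega(\log n)$ values.

The two constants in Theorem~\ref{thm:main} differ by a factor of $2^{\Theta(d^2)}$. What is the
correct dependence on $d$, and does $g_d(n)/\log^{d-1}n$ converge as $n\to\infty$? The grid of
Lemma~\ref{lem:upper} has integer coordinates with $O(\log^d n)$ bits for fixed $d$, and it would be
interesting to know how far this can be reduced. Finally, our lower bound, like that
of~\cite{DDM}, depends on the product structure, and gives no new information about point sets in
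general position.

\end{document}
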